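\documentclass[twocolumn,prl,10pt,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\Tel{\mathcal{T}_{el}}

\begin{document}

\title{Inelastic scattering of a spinon by local potentials\\ in the 1D Heisenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining the Bethe ansatz with the mobile impurity description of the XXZ chain, we solve the scattering of a spinon by a weak local potential, keeping all the intermediate states that contribute at large size $N$ and fixed effective coupling. The S-matrix is the operator $\exp(2\pi i\mathcal{Z}^2D+i\pi S^z)$, where $\mathcal{Z}$ is the dressed charge and $D$ counts umklapp excitations. The elastic transmission decays as a power of $N$, in place of the exponential suggested by truncated T-matrix calculations. The exponent is $2(1-\mathcal{Z}^2)^2/\mathcal{Z}^2$ for a longitudinal field or a weak link and $2\mathcal{Z}^2$ for a transverse field. For the isotropic chain we obtain all the elastic and inelastic probabilities in closed form, and we find that the transfer between the two spinon branches, conjectured to be complete, saturates at one half. For the XY chain with a transverse potential we confirm the S-matrix on the lattice, with a rigorous error bound.
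\end{abstract}

\maketitle

\section{Introduction}

Spinons carry heat and magnetization in spin chain compounds, and their mean free path is set by defects and phonons \cite{hess,hirobe}. The fate of a single spinon that meets a defect is therefore an elementary ingredient of any microscopic theory of these experiments.

Much is known about the defect itself. A local potential is a relevant perturbation that pins the low energy modes of the chain \cite{kane,eggert}, and the corresponding boundary sine-Gordon model is integrable \cite{fls}. This theory, however, does not contain a spinon \cite{faddeev} of finite energy. Spinon transmission amplitudes have been derived for special reflectionless impurities \cite{doikou}, but a generic potential destroys the integrability of the chain.

The generic case was addressed by Pavlis and Zotos \cite{pz}, who evaluated the T-matrix with Bethe ansatz matrix elements and with intermediate states restricted to at most two spinons. In odd chains they found a transmission independent of the size $N$. In even chains they found a decay that they described as $\mathcal{T}_{Q,Q}\simeq e^{-a(g_{eff}/u)^2}$, where $u$ is the spinon velocity and, for a longitudinal potential of strength $g$, $g_{eff}=gN^{1-\mathcal{Z}^2}$. They conjectured that in a long chain the spinon is entirely transferred to the other branch of the spectrum, and they asked whether the omitted states change this picture. To our knowledge the question has remained open.

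In this work we show that they do. We consider the limit $g\to0$, $N\to\infty$ at fixed and arbitrary $g_{eff}$, where the problem can be solved without truncation. The spinon shifts the phase of the potential felt by the low energy modes, and the resulting orthogonality catastrophe makes its transmission inelastic, in odd as well as in even chains.

For this purpose we use the mobile impurity model \cite{pwa,isg,karimi}, the established effective theory of a finite energy excitation in a critical chain, with parameters fixed by the Bethe ansatz. The idea that a passing fractional charge shifts the phase of a backscattering term is known from voltage pulses in conductors \cite{levitov} and from anyons at quantum Hall point contacts \cite{han,rosenow,mora}. For the isotropic chain we use the fermionization of Refs.~\cite{guinea,fm,delft}. What is new here is the spinon S-matrix and the scattering probabilities that follow from it. The derivations are given in the Supplementary Material.

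\section{Model and matrix elements}

We consider a ring of $N$ spins,
\be
H=\sum_{n}(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}+\Delta S^z_nS^z_{n+1})+gV,
\ee
with $0\le\Delta=\cos\gamma\le1$. As in Ref.~\cite{pz}, $V$ is a longitudinal field $S^z_0$, a weak link $S^-_0S^+_1+S^+_0S^-_1$, or a transverse field $S^x_0$. For the first two we take $\Delta>0$, since at $\Delta=0$ they are free fermion problems. We write
\be
v=\frac{\pi\sin\gamma}{2\gamma},\qquad K=\mathcal{Z}^2=\frac{\pi}{2(\pi-\gamma)} .
\ee
The incoming spinon has a fixed momentum $0<Q<\pi/2$, energy $\varepsilon_Q=v\sin Q$ and velocity $u=v\cos Q$.

At $g=0$, the states made of this spinon and of soft excitations near the Fermi points have energy $\varepsilon_Q+H_s$, with \cite{pwa}
\be
H_s=\frac{2\pi v}{N}\Big[KD^2+\frac{(S^z-K)^2}{4K}+n_++n_-\Big].
\label{hs}
\ee
Here $S^z$ is the total magnetization and $n_\pm$ are the levels of the right and left moving bosons. The umklapp number $D$ adds $\pi D$ to the total momentum. It is an integer for odd $N$ and a half-integer for even $N$, and the two spinon branches of Ref.~\cite{pz} are $D=\pm1/2$. The Bethe equations show that the allowed spinon momenta depend on the soft state,
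\be
e^{iQN}=e^{i\varphi(Q)}\,e^{-2\pi iKD-i\pi S^z},
\label{quant}
\ee
where the phase $\varphi(Q)$ is the same for all soft states.

The potential acts on the soft modes through its staggered part \cite{eggert},
\be
gV\to V_s=2\mu\cos\Phi,\qquad \mu=g\sqrt{C/2}.
\label{vs}
\ee
The constant $C$ and the dimension $\nu$ of $e^{i\Phi}$ are defined by the staggered correlation $(-1)^rCr^{-2\nu}$ of the operator $V$ in the clean chain; $C$ is known in all three cases \cite{lt,hfl}. The operator $e^{i\Phi}$ raises an integer $\ell$ by one, and $\ell$ enters the bracket of Eq.~(\ref{hs}) as $\nu(\ell-\delta)^2$. The $\ell$-dependent factor in Eq.~(\ref{quant}) is $e^{-i\alpha\ell}$. These parameters are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{Parameters of the three potentials.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$V$ & $\nu$ & $\ell-\delta$ & $\alpha$ & $\delta$, $N$ odd & $\delta$, $N$ even\\ \hline
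$S^z_0$, link & $K$ & $D$ & $2\pi K$ & $0$ & $1/2$\\
$S^x_0$ & $1/(4K)$ & $S^z-K$ & $\pi$ & $K-1/2$ & $K$
\end{tabular}
\end{ruledtabular}
\end{table}

For any soft states $s,s'$ and for $Q'-Q=O(1/N)$, the matrix elements factorize,
\be
|\langle Q',s'|gV|Q,s\rangle|=|\langle s'|V_s|s\rangle|\,
\Big|\frac{2\sin(\alpha/2)}{N(Q'-Q)}\Big| .
\label{me}
\ee
The first factor is of order $gN^{-\nu}$. In particular, the $\pi$-transition of Ref.~\cite{pz} is $|\langle Q+\pi|S^z_\pi|Q\rangle|^2=f^z/N^{2K-1}$, with
\be
f^z=\frac{C}{2}(2\pi)^{2K}\Big[\frac{\sin\pi K}{\pi(1-K)}\Big]^2 .
\label{fz}
\ee
This accounts for the exponent found there and for the observation that $f^z$ hardly depends on $Q$. At $\Delta=0$, where $C=1/(2\pi^2)$, it gives the free fermion value $f^z=1$.

Equation~(\ref{me}) also shows that infinitely many transitions are of the same order as the $\pi$-transition, in odd as well as in even chains. Their energy denominators are all of order $v/N$. Each of them therefore contributes to the Born series a factor of order
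\be
x=\frac{|\mu|}{v}\Big(\frac{N}{2\pi}\Big)^{1-\nu}\propto g_{eff},
\ee
and they must be kept together.

In the following we take $N\to\infty$ at fixed $x$, so that $g\to0$. Reflection and the emission of excitations of finite energy have probabilities of order $g^2$ and drop out. So do the band curvature and the irrelevant couplings of the clean chain. At $\Delta=1$ these couplings vanish only logarithmically, and $C$ contains a power of $\ln N$.

\section{Scattering coefficients}

\subsection{Spinon S-matrix}

The potential mixes the soft Bethe states even when the spinon is far away. The scattering channels are therefore the eigenstates $|n\rangle$ of $H_s+V_s$, with excitation energies $\omega_n$ above its ground state $|0\rangle$. Between these channels the S-matrix of the spinon is, up to an overall phase,
\be
\hat{\mathcal S}=e^{2\pi iKD+i\pi S^z}\propto e^{i\alpha\ell}.
\label{smat}
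\ee
A spinon incident on the ground state is transmitted with an energy loss $\omega_n$ with probability
\be
p_n=|\langle n|e^{i\alpha\ell}|0\rangle|^2,\qquad \Tel=p_0 .
\label{pn}
\ee
This holds to all orders in $x$. The total transmission is $\sum_np_n=1$, and the elastic transmission $\Tel$ is a function of $x$ that does not depend on $Q$.

Since $e^{i\alpha\ell}$ shifts $\Phi$ by $\alpha$, the passage of the spinon is a sudden change of the phase of the potential. For $x\gg1$ the potential pins $\Phi$ below the energy $\Lambda\sim v(|\mu|/v)^{1/(1-\nu)}$ \cite{kane,fls}, and the ground states before and after the passage become orthogonal,
\be
\Tel\propto\Big(\frac{v}{\Lambda N}\Big)^{\eta},\qquad
\eta=\frac{2}{\nu}\min_{m\in\mathbb{Z}}\Big(\frac{\alpha}{2\pi}+m\Big)^2 .
\label{power}
\ee
For $\alpha=\pi$ the prefactor is proportional to $\cos^2\pi\delta$. In an infinite chain the energy loss has a continuous distribution $\mathcal P(\omega)$, with an edge $\mathcal P\propto\omega^{\eta-1}$ for $\omega\ll\Lambda$ and a tail
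\be
\mathcal P(\omega)\simeq\frac{8\mu^2\sin^2(\alpha/2)}{\Gamma(2\nu)\,v^{2\nu}}\,\omega^{2\nu-3},
\qquad\omega\gg\Lambda .
\label{tail}
\ee

\subsection{One-site longitudinal potential}

For $x\ll1$ we find in an odd chain
\be
\Tel=1-4\pi\sin(\pi K)\frac{\Gamma(K)^2}{\Gamma(2K)}\,x^2+O(x^4).
\label{weak}
\ee
In an even chain the ground state tends to an equal superposition of $D=\pm1/2$, so that $\Tel\to\cos^2\pi K$. For $x\gg1$ and $0<\Delta<1$ this odd-even effect disappears. For both parities,
\be
\Tel\propto N^{-2(1-\mathcal{Z}^2)^2/\mathcal{Z}^2},
\label{etaz}
\ee
for instance $N^{-1/6}$ at $\Delta=1/2$. The exponent has a simple meaning. The spinon brings a magnetization $K$ across the defect, whereas a chain cut by the defect can exchange only integer amounts without being disturbed. The mismatch $1-K$ has to be radiated in soft modes.

In the isotropic chain $\nu=1/2$, $\alpha=\pi$, and the whole crossover can be solved. With $\Lambda=4\pi\mu^2/v$,
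\be
\Tel=\begin{cases}\dfrac{1}{1+\Lambda N/(2v)}, & N\text{ odd},\\[3mm] 0, & N\text{ even}.\end{cases}
\label{iso}
\ee
The possible energy losses $\omega_j$ are the positive roots of $\omega=-\Lambda\tan(\omega N/2v)$ for odd $N$ and of $\omega=\Lambda\cot(\omega N/2v)$ for even $N$. Their probabilities are
\be
p_j=\frac{2}{1+\frac{N}{2v}\big(\Lambda+\omega_j^2/\Lambda\big)} .
\label{pj}
\ee
For $\Lambda N\gg v$ both parities give the same distribution,
\be
\mathcal P(\omega)=\frac2\pi\,\frac{\Lambda}{\omega^2+\Lambda^2},\qquad\omega>0 ,
\label{lor}
\ee
a line shape familiar from inelastic cotunneling through a quantum dot \cite{fm}. With $C\simeq(2\pi)^{-3/2}\sqrt{\ln N}$ \cite{affleck} there is no free parameter left. To leading logarithmic accuracy,
\be
\frac{\Lambda N}{2v}=\sqrt2\,\pi^{-5/2}\,g^2N\sqrt{\ln N}.
\ee
This is of order one for the values $g=0.15$, $N=280$ used in Ref.~\cite{pz}, which thus lie inside the crossover.

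We now turn to the transfer between the branches. For every $\Delta$ the S-matrix (\ref{smat}) commutes with $D$, so the crossing itself transfers no weight. The branches are mixed by the action of the potential on the soft modes. To compare with Ref.~\cite{pz}, we prepare an even isotropic chain in the unperturbed Bethe state $|Q\rangle$. Let $W(t)$ be the total probability that the momentum has changed by $\pi$ at time $t$. The counterpart of $\mathcal T_{Q,Q+\pi}$ is the transition probability after one lap of the ring, $t=N/u$, and this is at most $W(N/u)$. We find
\bea
W(t)&=&\tfrac12\big(1-e^{-\Lambda t}\big),\qquad t<N/v,\nn\\
W(N/u)&\to&\tfrac12,\qquad\qquad\qquad\ x\to\infty .
\label{w}
\eea
An exponential in $g_{eff}^2$ does appear in this quantity. However, it leads to equal populations of the two branches, so that the conjectured complete transfer does not take place.

\subsection{Spin-phonon potential}

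The staggered part of the weak link differs from that of $S^z_0$ by a constant shift of $\Phi$ and by its amplitude \cite{eggert}. The shift is generated by $\ell$ and commutes with $\hat{\mathcal S}$. Equations~(\ref{weak})--(\ref{lor}) and (\ref{w}) therefore hold unchanged, with $C$ given by the dimer amplitude \cite{hfl}. At $\Delta=1$ this gives $\Lambda N\propto g^2N(\ln N)^{-3/2}$.

\subsection{Transverse potential}

Here $\alpha=\pi$ for every $\Delta$: the spinon reverses the sign of the potential. For $x\gg1$,
\be
\Tel\propto N^{-2\mathcal{Z}^2}\times
\begin{cases}\sin^2\pi\mathcal{Z}^2,&N\text{ odd},\\ \cos^2\pi\mathcal{Z}^2,&N\text{ even}.\end{cases}
\label{etax}
\ee
At $\Delta=1$ the parameters in Table~\ref{tab} coincide with those of the longitudinal potential and we recover Eq.~(\ref{iso}), as required by rotation symmetry. This is a nontrivial check, because the two values of $\alpha$ have different origins in the Bethe equations.

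For $\Delta<1$ the mean energy loss in an infinite chain is finite. It equals $\bar\omega=-2\langle0|V_s|0\rangle$, since the potential changes sign. Inserting the exact expectation value of $\cos\Phi$ in the boundary sine-Gordon model \cite{fls,flzz}, we obtain
\be
\bar\omega=v\,\frac{\Gamma\big(\frac{1-2\nu}{2-2\nu}\big)\Gamma\big(\frac{\nu}{2-2\nu}\big)}{\pi^{3/2}(1-\nu)}
\Big[\frac{2\pi|\mu|}{v\,\Gamma(\nu)}\Big]^{\frac1{1-\nu}},
\ee
with $\nu=1/(4K)$. In the XY model $\bar\omega\propto|g|^{4/3}$.

In the XY model we can also verify Eq.~(\ref{smat}) without any effective theory. We prove in the Supplementary Material that, in an open chain, a wave packet crossing the transverse potential replaces the exact ground state $|\Omega\rangle$ behind it by $e^{i\pi S^z}|\Omega\rangle$, up to a phase. The error is $O(g)$ in the norm of the full $2^N$-dimensional Hilbert space, uniformly in $N$.

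\subsection{Extended potential}

For a potential $\sum_ng_nV_n$ on a fixed number of sites, the staggered parts add up. All our results then hold with $g$ replaced by $\sum_n(-1)^ng_n$ in Eq.~(\ref{vs}). For equal fields on two neighboring sites $\mu=0$ and $\Tel=1$, in agreement with the suppression of the branch transfer noted in Ref.~\cite{pz}.

\section{Conclusions}

We have obtained the S-matrix of a spinon at a weak local potential to all orders in $g_{eff}$. Three conclusions follow. First, the states omitted from the two-spinon T-matrix change the result qualitatively. In a long chain the spinon is transmitted, but always inelastically, and it loses an energy of order $\Lambda$. Second, the elastic transmission decays algebraically, with exponents fixed by the dressed charge. Third, the odd-even effect is a finite size effect, absent from the loss spectrum of the infinite chain, and in the isotropic chain the branch transfer stops at one half.

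Our derivation rests on the mobile impurity model, which is standard but is not a mathematical theorem about the lattice. For $\nu\neq1/2$, Eq.~(\ref{power}) also uses the known flow to the pinned fixed point. Only the statement on the XY chain is rigorous on the lattice. We expect the exponents to persist at finite $g$, but we have not treated that case, nor spinon energies as low as $\Lambda$. In both regimes reflection has to be included.

Regarding experiment, forward scattering by a weak defect changes the energy of a fast spinon only slightly and hardly affects its heat current. It does leave the chain in an orthogonal state, which should matter for probes sensitive to the phase coherence of spinons.

\widetext

\section{Supplementary Material}

\subsection{Matrix elements}

\subsubsection{Quantization of the spinon momentum}

A Bethe state with $M=N/2-S^z$ real roots $\lambda_j$ is described by the counting function \cite{kbi}
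\be
z(\lambda)=2N\arctan\frac{\tanh\lambda}{\tan(\gamma/2)}-\sum_{j=1}^M\vartheta(\lambda-\lambda_j),\qquad
\vartheta(\lambda)=2\arctan\frac{\tanh\lambda}{\tan\gamma},
\ee
with $z(\lambda_j)=2\pi I_j$ and $I_j\in\mathbb{Z}+(N-M+1)/2$. We take $M+1$ consecutive quantum numbers centered at $D$ and leave one of them, $I_h$, empty. This hole is the spinon, and $D\in\mathbb{Z}+(N+1)/2$. As in Ref.~\cite{pwa}, we keep a small magnetization density, so that the roots fill a finite interval $(-B,B)$, and we let $B\to\infty$ at the end. The case $\Delta=1$ is obtained by rescaling $\lambda$.

For large $N$ the sum over roots equals $\int\vartheta(\lambda-\lambda')\,dz(\lambda')/2\pi-\vartheta(\lambda-\lambda_h)$. The integral runs between the points where $z=2\pi I^\pm$, with $I^\pm=D\pm(M+1)/2$. We now change $D$ and $S^z$ at fixed $\lambda_h$, so that $\delta I^\pm=\delta D\mp\delta S^z/2$. An integration by parts gives
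\be
\delta z(\lambda)+\int_{-B}^{B}\frac{d\lambda'}{2\pi}\vartheta'(\lambda-\lambda')\,\delta z(\lambda')
=\vartheta(\lambda+B)\,\delta I^--\vartheta(\lambda-B)\,\delta I^+ .
\ee
For $\delta D=1$ the right-hand side is $\int_{-B}^B\vartheta'(\lambda-\lambda')d\lambda'$. Hence $\delta z=2\pi[1-\xi(\lambda)]$, where the dressed charge function $\xi$ solves the same equation with right-hand side $1$. For $B\to\infty$ at fixed $\lambda$ we have $\xi\to[1+\vartheta(\infty)/\pi]^{-1}=K$, because $\vartheta(\infty)=\pi-2\gamma$. For $\delta S^z=1$ the right-hand side is $[\vartheta(\lambda+B)+\vartheta(\lambda-B)]/2$, and it vanishes in this limit together with $\delta z$. A particle-hole pair at one Fermi point changes $z$ only by $O(1/N)$.

To leading order $z(\lambda)/N$ is the dressed momentum $k(\lambda)$, and $Q=k_F-k(\lambda_h)$. The condition $z(\lambda_h)=2\pi I_h$ thus reads
\be
NQ=-2\pi I_h+2\pi(1-K)D+\text{terms independent of the soft state}.
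\label{nq}
\ee
The allowed values of $I_h$ shift by $1/2$ when $S^z$ changes by one, and $e^{2\pi iD}$ is fixed by $N$. This gives Eq.~(\ref{quant}).

\subsubsection{Factorization}

In the mobile impurity model the spinon is a particle at a position $X$, coupled linearly to the gradients of the boson fields. A unitary transformation removes this coupling and adds to each field a step located at $X$ \cite{pwa,isg,karimi}. We place the potential at $y=0$ and take $0\le y<N$, $0<X<N$. The field that enters the lattice operators is then $\Phi(y)+\alpha\,\theta(y-X)$, where $\Phi$ is a free field and $\alpha$ is the height of the step. The step does not contribute at $y=0$, so that
\be
H=\varepsilon_Q+u(-i\partial_X-Q)+H_s+V_s,\qquad0<X<N,
\label{heff}
\ee
with $V_s$ independent of $X$. It acts on wave functions $\psi(X)$ with values in the soft Hilbert space.

The points $X=0^+$ and $X=N^-$ describe the same physical configuration if the free fields differ by the constant $\alpha$. Constant shifts of $\Phi$ are generated by $\ell$. Therefore, up to an overall phase,
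\be
\psi(0^+)=e^{i\alpha\ell}\,\psi(N^-).
\label{bc}
\ee
The direct action of the potential on the spinon, when it is within a few sites of the origin, corrects this condition by $O(g/u)$.

For $g=0$ the eigenstates are $N^{-1/2}e^{iQX}|s\rangle$, and Eq.~(\ref{bc}) requires $e^{iQN}\propto e^{-i\alpha\ell}$. Comparison with Eq.~(\ref{quant}) fixes the values of $\alpha$ in Table~\ref{tab}. The matrix element of $V_s$ between two such states is $\langle s'|V_s|s\rangle\,N^{-1}\int_0^Ne^{i(Q-Q')X}dX$. Since $\ell'=\ell\pm1$, we have $e^{i(Q-Q')N}=e^{\pm i\alpha}$, and Eq.~(\ref{me}) follows.

Explicitly, only one combination $b_n$ of the right and left bosons of level $n$ couples to the potential,
\be
e^{i\Phi}=\Big(\frac{2\pi}{N}\Big)^{\nu}e^{i\Phi_0}:\!\exp\Big[i\sum_{n>0}\sqrt{\frac{2\nu}{n}}\,(b_n+b_n^\dagger)\Big]\!:\,,\qquad
H_s=\frac{2\pi v}{N}\Big[\nu(\ell-\delta)^2+\sum_{n>0}n\,b_n^\dagger b_n\Big]+\dots,
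\label{modes}
\ee
where $e^{i\Phi_0}$ raises $\ell$ and the dots denote decoupled terms. Without bosons, the matrix element of $V_s$ is $\mu(2\pi/N)^\nu$. At $S^z=1$ the total momentum is $\pi D-2\pi I_h/N$ up to a constant. A momentum transfer of exactly $\pi$ thus leaves $I_h$ unchanged, and $N|Q'-Q|=2\pi(1-K)$ by Eq.~(\ref{nq}). Multiplying $|\langle S^z_0\rangle|^2$ by $N$ to pass to the Fourier component $S^z_\pi$ gives Eq.~(\ref{fz}).

\subsection{Scattering theory}

\subsubsection{S-matrix and weak coupling}

The solutions of Eq.~(\ref{heff}) at a given energy are $\psi(X)=\sum_na_ne^{i(Q-\omega_n/u)X}|n\rangle$. All the channels have the same velocity $u$, and Eq.~(\ref{bc}) relates the outgoing amplitudes to the incoming ones. The S-matrix is therefore $\langle n|e^{i\alpha\ell}|m\rangle$, which is Eq.~(\ref{smat}).

For $\delta=0$, first order perturbation theory gives each of the sectors $\ell=\pm1$ a weight $\rho=\mu^2\int_0^\infty\tau G(\tau)d\tau$ in the ground state. Here $G(\tau)=[(N/\pi)\sinh(\pi v\tau/N)]^{-2\nu}$ is the correlation function of $e^{i\Phi}$ that follows from Eq.~(\ref{modes}). Thus
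\be
\rho=x^2\int_0^\infty\frac{y\,e^{-\nu y}\,dy}{(1-e^{-y})^{2\nu}}
=-x^2\,\partial_a\frac{\Gamma(a)\Gamma(1-2\nu)}{\Gamma(a+1-2\nu)}\Big|_{a=\nu}
=x^2\,\frac{\pi\,\Gamma(\nu)^2}{2\,\Gamma(2\nu)\sin\pi\nu},
\ee
where the middle expression is continued analytically from $\nu<1/2$. The elastic amplitude is $1-4\rho\sin^2(\alpha/2)$, which gives Eq.~(\ref{weak}).

The same perturbation theory applies to losses $\omega\gg\Lambda$. A soft state $s$ with $\ell=\pm1$ is reached with probability $4\sin^2(\alpha/2)|\langle s|V_s|0\rangle|^2/\omega^2$. The spectral density of $e^{\pm i\Phi}$ is $\omega^{2\nu-1}/[\Gamma(2\nu)v^{2\nu}]$, and Eq.~(\ref{tail}) follows. This tail is integrable for $\nu<1$, so the losses stay within the range of the effective theory.

\subsubsection{Long chains}

From Eq.~(\ref{modes}), the imaginary time propagator of $\Phi$ is
\be
\frac{4\pi v\nu}{N}\sum_{n\in\mathbb{Z}}\frac1{\omega^2+(2\pi vn/N)^2}=\frac{2\pi\nu}{|\omega|}\coth\frac{|\omega|N}{2v}.
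\ee
The action of the free field is therefore
\be
S_0=\frac1{4\pi\nu}\int\frac{d\omega}{2\pi}\,|\omega|\tanh\Big(\frac{|\omega|N}{2v}\Big)|\Phi_\omega|^2+i\delta\int d\tau\,\partial_\tau\Phi .
\ee
The elastic amplitude is the overlap of two ground states whose potentials differ by the phase $\alpha$. It is the ratio of the path integrals with and without a jump of this phase at $\tau=0$.

For $\nu<1$ the potential pins $\Phi$ at its minima on time scales longer than $1/\Lambda$. Phase slips between the minima have dimension $1/\nu>1$ and are irrelevant \cite{kane,fls}. On these scales $\Phi$ must follow the minima, making one step of height $\alpha_m=\alpha+2\pi m$. As in the X-ray edge problem \cite{al}, the step has a logarithmic action. With $|\Phi_\omega|^2=\alpha_m^2/\omega^2$,
\be
{\rm Re}\,S_0=\frac{\alpha_m^2}{4\pi^2\nu}\int_0^\Lambda\frac{d\omega}{\omega}\tanh\frac{\omega N}{2v}
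=\frac1\nu\Big(\frac{\alpha_m}{2\pi}\Big)^2\ln\frac{\Lambda N}{v}+O(1),\qquad{\rm Im}\,S_0=\delta\,\alpha_m .
\ee
The smallest $|\alpha_m|$ dominates and gives Eq.~(\ref{power}). For $\alpha\neq\pi$ it is unique, and the offset $\delta$ only contributes a phase.

For $\alpha=\pi$ the steps $\pm\pi$ have equal weights by the symmetry $\Phi\to-\Phi$, and their phases add up to $2\cos\pi\delta$. At $\delta=1/2$ the amplitude vanishes for all $x$, because the symmetry $\ell\to1-\ell$, $\Phi\to-\Phi$ reverses $(-1)^\ell$.

Finally, in an infinite chain $\int d\omega\,\mathcal P(\omega)e^{-\omega\tau}$ is given by two opposite steps a time $\tau$ apart. Their action is $\eta\ln\Lambda\tau$, so that $\mathcal P\propto\omega^{\eta-1}$.

\subsubsection{Isotropic chain}

For $\nu=1/2$, Eq.~(\ref{modes}) is the bosonized form of a free chiral fermion with particle number $\ell$ \cite{guinea,delft},
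\be
H_s+V_s=\sum_r\epsilon_r\psi_r^\dagger\psi_r+w\sum_r(\psi_r+\psi_r^\dagger),\qquad
\epsilon_r=\frac{2\pi vr}{N},\qquad w=\mu\sqrt{\frac{2\pi}{N}} .
\ee
The index $r$ is a half-integer for odd $N$ and an integer for even $N$. The S-matrix is the parity $P=(-1)^\ell$. In this subsection and the next one, $H$ stands for $H_s+V_s$.

We define $\chi_r=(\psi_r+\psi_{-r}^\dagger)P$. Since $P$ anticommutes with the fermions,
\be
[H,P]=2w\sum_r\chi_r,\qquad[H,\chi_r]=-\epsilon_r\chi_r+2wP .
\ee
Moreover $P^2=1$, $\{P,\chi_r\}=0$ and $\{\chi_r^\dagger,\chi_s\}=2\delta_{rs}$. The operators $P,\chi_r$ are thus orthonormal for the c-number product $(Y,Y')=\frac12\{Y^\dagger,Y'\}$, and the commutator with $H$ acts on them as a real symmetric matrix. The $PP$ element of its resolvent is
\be
R(\omega)=\Big[\omega-\sum_r\frac{4w^2}{\omega+\epsilon_r}\Big]^{-1}=
\begin{cases}[\,\omega+\Lambda\tan(\omega N/2v)\,]^{-1},&N\text{ odd},\\
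[\,\omega-\Lambda\cot(\omega N/2v)\,]^{-1},&N\text{ even},\end{cases}
\label{res}
\ee
with $\Lambda=2w^2N/v=4\pi\mu^2/v$. Its poles $\omega_j$ form the known finite size spectrum \cite{delft}. They are symmetric about zero, and the residues are $Z_j=[1+(N/2v)(\Lambda+\omega_j^2/\Lambda)]^{-1}$ for both parities. Hence
\be
A(t)\equiv\tfrac12\{P,P(t)\}=\sum_jZ_je^{i\omega_jt}.
\ee

On the other hand, the ground state expectation value of this c-number is $\sum_np_n\cos\omega_nt$, by Eq.~(\ref{pn}). Comparing the two expressions, $\Tel$ is the residue at $\omega=0$ and each positive pole has probability $2Z_j$. There is a pole at zero only for odd $N$. This gives Eqs.~(\ref{iso}) and (\ref{pj}). For $\Lambda N\gg v$ the poles have density $N/(2\pi v)$, and we obtain Eq.~(\ref{lor}). At $K=1/2$ these results agree with Eqs.~(\ref{power}), (\ref{tail}) and (\ref{weak}), which were derived independently of the fermionization.

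\subsubsection{Branch transfer}

The branch is labeled by $P$. In the initial Bethe state $P=\sigma=\pm1$, so that $W=(1-\sigma\langle P\rangle_t)/2$. Because Eq.~(\ref{heff}) is of first order in $\partial_X$, the spinon moves rigidly. It crosses the origin at a time $t_0$ that is uniformly distributed in $(0,N/u)$. For $t<t_0$ we have $\sigma\langle P\rangle_t=A(t)$. For $t_0<t\le N/u$ the soft state evolves with $U=e^{-iH(t-t_0)}Pe^{-iHt_0}$. On the span of $P,\chi_r$ we have $PYP=2(P,Y)P-Y$, and therefore
\be
\sigma\langle P\rangle_t=(P,U^\dagger PU)=2A(t-t_0)A(t_0)-A(t).
\label{kick}
\ee

For even $N$, Eq.~(\ref{res}) gives the Laplace transform of $A$ as $[s+\Lambda\coth(sN/2v)]^{-1}$. Expanding it in powers of $e^{-sN/v}$ and inverting term by term,
\be
A(t)=\sum_{n\ge0}\theta(t_n)\,e^{-\Lambda t_n}\big[L_n(2\Lambda t_n)-L_{n-1}(2\Lambda t_n)\big],\qquad t_n=t-\frac{nN}{v},
\ee
where $L_n$ are the Laguerre polynomials and $L_{-1}=0$. For $t<N/v$ only $n=0$ contributes. Then $\sigma\langle P\rangle_t=e^{-\Lambda t}$ for any $t_0$, which is the first line of Eq.~(\ref{w}).

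During one lap, $A$ consists of at most $v/u+1$ pulses of width $1/\Lambda$. Since $|A|\le1$, the average of the first term of Eq.~(\ref{kick}) over $t_0$ is $O(v/\Lambda N)$. In $A(N/u)$, every term with $t_n>0$ is exponentially small in $\Lambda N/v$, and a term with $t_n=0$ vanishes. Thus $W(N/u)\to1/2$.

\subsubsection{Transverse potential in the XY chain}

We consider an open chain with sites $-L,\dots,L$ and $H=H_0+gS^x_0$, where $H_0$ is the XY Hamiltonian. Let $|\Omega\rangle$ be a ground state of $H$ and let $P=\prod_j(-\sigma^z_j)$, which is $e^{i\pi S^z}$ up to a phase. We use two Jordan-Wigner fermions, with strings running to opposite ends,
\be
c_j^\dagger=S_j^+\prod_{i<j}(-\sigma_i^z),\qquad
\tilde c_j^\dagger=c_j^\dagger P=S_j^+\prod_{i>j}(-\sigma_i^z).
\ee
Strings attached to scattered particles play a related role for the defects studied in Ref.~\cite{twist}. Let $f_j(t)$ be a normalized solution of $i\dot f_j=(f_{j+1}+f_{j-1})/2$ on the chain, and write $c^\dagger[f]=\sum_jf_jc_j^\dagger$. Then $i\partial_tc^\dagger[f]=[H_0,c^\dagger[f]]$. The same equation holds for $\tilde c^\dagger[f]$, because $P$ commutes with $H_0$. We define
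\be
\Psi(t)=\begin{cases}c^\dagger[f(t)]\,e^{-iHt}|\Omega\rangle,&t\le0,\\
\tilde c^\dagger[f(t)]\,e^{-iHt}P|\Omega\rangle,&t\ge0,\end{cases}
\ee
which is continuous at $t=0$ since $\tilde c_j^\dagger P=c_j^\dagger$.

For $t<0$ we have $(i\partial_t-H)\Psi=-g\,[S_0^x,c^\dagger[f]]\,e^{-iHt}|\Omega\rangle$. The operator $S^x_0$ commutes with $c_j^\dagger$ for $j<0$ and anticommutes with it for $j>0$. As $\|c^\dagger[f]\|=\|f\|$, the norm of the commutator is at most $\|f_{j>0}\|+|f_0|/2\le2\|f_{j\ge0}\|$. For $t>0$ the mirror argument applies to $\tilde c^\dagger$. Duhamel's formula then gives, for all $t_1<0<t_2$,
\be
\big\|e^{-iH(t_2-t_1)}\Psi(t_1)-\Psi(t_2)\big\|\le
2|g|\int_{t_1}^0\|f_{j\ge0}(t)\|\,dt+2|g|\int_0^{t_2}\|f_{j\le0}(t)\|\,dt .
\ee

We choose a packet of fixed shape, centered at the origin at $t=0$, whose Fourier transform is smooth and supported on empty states with positive velocity. By the method of images and repeated integration by parts, both integrands decay faster than any power of $|t|$ for $|t|\le L$. For such times the right-hand side is $O(g)$, uniformly in $L$. A packet that arrives from the left on the background $|\Omega\rangle$ thus leaves to the right on the background $P|\Omega\rangle$, in agreement with Eq.~(\ref{smat}).

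\end{document}
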